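\documentclass[a4paper,11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\D{{\mathbb D}}
\def\e{\varepsilon}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newtheorem{theo}{Theorem}
\newtheorem{Lemma}{Lemma}

\begin{document}
\title[Sharp stability for Hankel operators]{Sharp stability in the spectral inverse problem for Hankel operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a sequence of complex numbers with $|\zeta_1|>|\zeta_2|>\dots\to0$, G\'erard and Grellier found a unique symbol $u\in VMO_+$ whose Hankel operator and shifted Hankel operator have these spectral data, and showed by compactness that $u$ depends continuously on $\zeta$. We prove a sharp quantitative form of this theorem. If two symbols have the same spectral data above a level $\e$, then $\|u-v\|_{L^2}\le2\e$, and $\exp(a|u-v|/\e)$ is integrable for $a<\pi/2$. Both constants are optimal, and neither compactness nor simplicity of the spectrum is assumed. We then write $u=\sum|\zeta_n|\beta_n$, where $\beta_n$ is an explicit Blaschke product of degree $n-1$, and we obtain a rate of convergence and a modulus of continuity in $VMO$. Finally, this series converges almost everywhere if $|\zeta_n|=o(1/\log\log n)$, and may diverge everywhere under any weaker decay condition.
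\end{abstract}
\maketitle

\section{Introduction}

Let $L^2_+$ be the Hardy space of the unit circle $\T$, with scalar product $(\cdot|\cdot)$ and orthogonal projector $\Pi:L^2\to L^2_+$. Integrals over $\T$ refer to the normalized Lebesgue measure, and elements of $L^2_+$ are also viewed as functions on the unit disc $\D$. To a symbol $u\in L^2_+$ one associates the antilinear Hankel operators
$$H_u(h)=\Pi(u\overline h),\qquad K_u=H_uT_z=T_z^*H_u,$$
where $T_z$ is the shift. They are bounded exactly for $u\in BMO_+$ and compact exactly for $u\in VMO_+$, see \cite{P}. We use the norm $\|u\|_{BMO}:=\|H_u\|$. One has
$$(H_uh_1|h_2)=(H_uh_2|h_1),\qquad K_u^2=H_u^2-(\cdot|u)u .$$

Let $VMO_{+,\rm gen}$ be the set of $u\in VMO_+$ for which the singular values $\rho_j$ of $H_u$ and $\sigma_j$ of $K_u$ satisfy $\rho_1>\sigma_1>\rho_2>\dots$. For such a symbol, choose unit vectors with $H_ue_j=\rho_je_j$, $K_uf_j=\sigma_jf_j$, and put
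$$\zeta_{2j-1}=\rho_j\frac{(e_j|1)}{(1|e_j)},\qquad \zeta_{2j}=\sigma_j\frac{(f_j|u)}{(u|f_j)},\qquad s_n=|\zeta_n| .$$

\begin{theo}[G\'erard, Grellier \cite{GG1}]\label{GG}
The map $\chi:u\mapsto\zeta$ is a homeomorphism from $VMO_{+,\rm gen}$ onto $\Xi=\{\zeta:\ |\zeta_1|>|\zeta_2|>\dots\to0\}$.
\end{theo}

In the same way, a finite sequence $(\zeta_1,\dots,\zeta_N)$ corresponds to a unique rational symbol $u_N$ without poles in $\overline\D$, see \cite{GG2}. We set $u_0=0$.

Theorem \ref{GG} was extended to multiple singular values in \cite{GG2}, and received another proof in \cite{LT}. Some classes of non compact operators were treated in \cite{GP1,GP2}. For bounded operators with simple spectrum, G\'erard, Pushnitski and Treil \cite{GPT} showed that the spectral map is injective but not onto. In \cite{GG1,GG2}, the convergence of $u_N$ to $u$ and the continuity of $\chi^{-1}$ come from compactness arguments, and we know of no earlier answer to the following question: {\sl how accurately do the spectral data above a given level determine the symbol?}

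We answer it for arbitrary bounded Hankel operators. Let $E_u$, $F_u$ be the spectral resolutions of $H_u^2$, $K_u^2$, and let $J_u(x)=((I-xH_u^2)^{-1}1|1)$. We say that $u,v\in BMO_+$ {\sl have the same spectral data above $\e>0$} if the next two conditions hold.
\begin{enumerate}
\item[(i)] $J_u/J_v$ extends holomorphically, without zeros, to $\C\setminus[\e^{-2},\infty)$.
\item[(ii)] For each $z\in\D$ there are Borel functions $\Psi(\cdot,z)$, $\tilde\Psi(\cdot,z)$ such that, for both $f=u$ and $f=v$, the following measures agree on $(\e^2,\infty)$:
\begin{align*}
\sqrt y\,(E_f(dy)f)(z)&=\Psi(y,z)\,(E_f(dy)H_ff)(z),\\
(F_f(dy)K_ff)(z)&=\sqrt y\,\tilde\Psi(y,z)\,(F_f(dy)f)(z).
\end{align*}
\end{enumerate}
For $u\in VMO_+$, Lemma 2 of \cite{GG1} states that
\begin{equation}\label{J}
J_u(x)=\prod_j\frac{1-x\sigma_j^2}{1-x\rho_j^2}.
\end{equation}
Hence, in the setting of Theorem \ref{GG} or of its finite version, (i) and (ii) just mean that $\chi(u)$ and $\chi(v)$ have the same terms of modulus $>\e$. The values of $\Psi$ and $\tilde\Psi$ are then the numbers $\zeta_n/s_n$. More generally, $\Psi$ and $\tilde\Psi$ are the Blaschke products of \cite{GG2} or the unimodular functions of \cite{GPT}, and (i) holds when the spectral shift functions of the pairs $(H^2,K^2)$ agree above $\e^2$.

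\begin{theo}\label{Stab}
If $u,v\in BMO_+$ have the same spectral data above $\e$, then
$$\|u-v\|_{L^2}\le2\e,\qquad \int_\T\exp\Big(\frac{a|u-v|}{\e}\Big)\le\frac{11}{\cos a}\quad\text{for }0<a<\frac\pi2 .$$
The constant $2$ cannot be lowered, and the integral may be infinite for $a=\pi/2$.
\end{theo}

These bounds involve neither the size of the symbols, nor the number of singular values above $\e$, nor the gaps between them. Letting $\e\to0$, one recovers the uniqueness theorems of \cite{GG1,GG2,GPT}.

We now return to $\chi^{-1}$. Given distinct positive numbers $s_n$ and points $\gamma_n\in\T$, define $\beta_n\in\T$ by $\beta_1=\gamma_1$ and
\begin{equation}\label{rec}
\beta_n=T_{n-1}^{s_n}\circ\dots\circ T_1^{s_n}(\gamma_n),\qquad T_k^s(\gamma)=\frac{s\gamma-s_k\beta_k}{s-s_k\overline{\beta_k}\gamma}.
\end{equation}
For $\zeta\in\Xi$ and $z\in\T$ we take
\begin{equation}\label{gamma}
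\gamma_n=\zeta_n/s_n\quad(n\text{ odd}),\qquad \gamma_n=\overline{z\zeta_n}/s_n\quad(n\text{ even}).
\end{equation}

\begin{theo}\label{Exp}
Let $\zeta\in\Xi$ and $u=\chi^{-1}(\zeta)$. As a function of $z$, $\beta_n$ is a Blaschke product of degree $n-1$, and
\begin{equation}\label{series}
u=\sum_{n=1}^\infty s_n\beta_n,\qquad u_N=\sum_{n=1}^Ns_n\beta_n,\qquad\|u-u_N\|_{L^2}\le2s_{N+1}.
\end{equation}
Let $s_{N+1}<\e<s_N$, and let $u_{N,\e}$ be the sum $\sum s_n\beta_n$ which (\ref{rec}) produces from the $2N$ pairs $(s_k,\gamma_k)$, $(\e^2/s_k,-\gamma_k)$, $k\le N$. Then
$$\|u-u_{N,\e}\|_{L^2}\le\e .$$
For any fixed $\zeta_1,\dots,\zeta_N$, the set of symbols $u$ to which this bound applies has diameter $2\e+O(\e^2)$ in $L^2$ as $\e\to0$.
\end{theo}

Our next result is an effective version of the continuity of $\chi^{-1}$. With $s_0=\infty$ and $D_0=0$, put
$$g_k=\min(s_{k-1}-s_k,\,s_k-s_{k+1}),\qquad p_{k,n}=\prod_{l\le n,\ l\ne k}\frac{s_k+s_l}{|s_k-s_l|},\qquad D_n=\sum_{k\le n}p_{k,n},$$
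$$\omega_N=\min_{0\le n\le N}\big(s_{n+1}+s_{N+1}\log(2+D_n)\big).$$
Observe that $\omega_N\to0$ for every $\zeta\in\Xi$. Throughout, $C$ and $c$ are positive absolute constants.

\begin{theo}\label{Mod}
Let $\zeta,\zeta'\in\Xi$, $u=\chi^{-1}(\zeta)$, $v=\chi^{-1}(\zeta')$, $N\ge1$, and $\delta=\max_{k\le N+1}|\zeta_k-\zeta'_k|$.
\begin{enumerate}
\item One has $\|u-u_N\|_{BMO}\le C\omega_N$.
\item If $\delta\le s_{N+1}/(4D_N^2)$, then $\|u-v\|_{BMO}\le C\omega_N$.
\item In all cases, $\|u-v\|_{L^1}\le C\big(s_{N+1}+\delta\sum_{k\le N}s_k/g_k\big)$.
\item For $0<\e\le\frac14$ and $\frac12\le r<1$, there is $\zeta=(1,r,\e,\dots)\in\Xi$ such that $\|u-u_2\|_{BMO}$ and $\omega_2$ are both comparable to $\min(1,\e\log\frac1{1-r})$.
\end{enumerate}
\end{theo}

By (4), the logarithm in $\omega_N$ is needed, and Theorem \ref{Stab} has no analogue in $BMO$. We do not claim that $\omega_N$ is the exact rate for each sequence. If $s_n=n^{-\alpha}$, then $\log D_n=O(n)$, so (1) gives the rate $N^{-\alpha^2/(\alpha+1)}$, while (3) gives the H\"older exponent $\alpha/(\alpha+2)$.

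Lastly, we find the exact decay which makes the series converge pointwise.

\begin{theo}\label{AE}
If $\zeta\in\Xi$ and $s_n\log\log n\to0$, then $u_N\to u$ almost everywhere on $\T$. Conversely, if $\eta_n$ decreases to $0$ and $\limsup\eta_n\log\log n>0$, there is $\zeta\in\Xi$ with $|\zeta_n|\le\eta_n$ such that $(u_N(z))$ diverges at every $z\in\T$.
\end{theo}

Let us indicate what we borrow. The matrix $M_u$ below is the resolvent matrix of the Adamyan--Arov--Krein theory \cite{AAK}. The recursion (\ref{rec}) is the dressing procedure of soliton theory \cite{ZS}. For rational functions, an expansion in all-pass functions with Hankel singular values as coefficients is due to Glover \cite{Gl}, and the formula for $u_N$ is a two-spectra variant of it. By itself, such a formula only gives the error $\sum_{n>N}s_n$, which may be infinite. Our main new ingredient is a subharmonicity argument in the spectral parameter, at a fixed point of the circle. Taking $v=-u$ in Theorem \ref{Stab} and using \cite{MS}, one sees that the bound $2\e$ fails in $L^p$ for $p>4$. We do not know whether it holds for $2<p\le4$.

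Section 2 contains two lemmas used throughout. Sections 3 to 6 prove Theorems \ref{Stab} to \ref{AE} in turn, except for the examples in Theorems \ref{Mod} and \ref{AE}, which are built in two appendices.

\section{Preliminary results}

For an invertible $2\times2$ matrix $M$ we set
$$\ell(M)=\log(\|M\|\,\|M^{-1}\|)=\log\frac{\|M\|^2}{|\det M|}.$$
This quantity is subadditive under products, unchanged by inversion and by scalar factors, and zero exactly on multiples of unitary matrices. It is subharmonic along holomorphic families. We write $\Sigma={\rm diag}(1,-1)$ and $f^\sharp(t)=\overline{f(\overline t)}$.

\subsection{The resolvent matrix}
Let $u\in BMO_+$. For $t$ non real or small, define
$$w_u=(I-t^2H_u^2)^{-1}1,\qquad b_u=t(I-t^2H_u^2)^{-1}u,\qquad M_u(t)=\begin{pmatrix}w_u&b_u\\ b_u^\sharp&w_u^\sharp\end{pmatrix}.$$
The entries are holomorphic functions of $t$ with values in $L^2(\T)$.

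\begin{Lemma}\label{res}
One has $\det M_u(t)=J_u(t^2)$ almost everywhere on $\T$. For $t\notin\R$,
\begin{equation}\label{basic}
0<\|w_u\|^2_{L^2}+\|b_u\|^2_{L^2}\le\frac{|t|}{|\Im t|}|J_u(t^2)|,\qquad\int_\T\cosh\ell(M_u(t))\le\frac{|t|}{|\Im t|}.
\end{equation}
\end{Lemma}

\begin{proof}
We drop the index $u$. For small real $t$ we have $b=tHw$ and $w=1+tHb$. Since $(Hb|z^nw)=(Hw|z^nb)$ for $n\ge0$,
$$(w|z^nw)-(b|z^nb)=(1|z^nw)=\delta_{n0}J(t^2).$$
Thus $|w|^2-|b|^2=J(t^2)$, and the first claim follows by analytic continuation. If $\mu=(E_u(\cdot)1|1)$, then
$$\|w\|_{L^2}^2+\|b\|_{L^2}^2=\int\frac{1+|t|^2y}{|1-t^2y|^2}\,d\mu(y)=\frac{\Im(tJ(t^2))}{\Im t},$$
which gives the first inequality. The second follows by using it at $t$ and $\overline t$, because the squared Hilbert--Schmidt norm of $M$ is $2|\det M|\cosh\ell(M)$.
\end{proof}

We shall also need, for $\lambda=t^{-2}$ and $J=J_u(t^2)$, the identities
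\begin{align}
tb&=(\lambda-H^2)^{-1}u,& w&=1+(\lambda-H^2)^{-1}Hu,\label{Hside}\\
tb/J&=(\lambda-K^2)^{-1}u,& w/J&=1+z(\lambda-K^2)^{-1}Ku.\label{Kside}
\end{align}
The first line is immediate, and so is $J=1+(tb|u)$. Hence $(\lambda-K^2)(tb)=Ju$. Finally $(w|1)=J$, and $T_z^*w=K(\overline\lambda-H^2)^{-1}u=J(\lambda-K^2)^{-1}Ku$.

\subsection{A lemma on subharmonic functions}
Let $\Omega_\e=\C\setminus\{t\in\R:|t|\ge1/\e\}$. We call a measurable function $h:\Omega_\e\times\T\to[0,\infty)$ {\sl $\e$-admissible} if $h(\cdot,z)$ is continuous and subharmonic for almost every $z$, and
\begin{equation}\label{adm}
\int_\T\cosh h(t,\cdot)\le\frac{|t|}{|\Im t|},\qquad t\notin\R .
\end{equation}
In particular $h(\cdot,z)$ vanishes on the imaginary axis for almost every $z$. We set $Y(z)=\limsup_{t\downarrow0}h(t,z)/t$.

\begin{Lemma}\label{sub}
If $h$ is $\e$-admissible, then
\begin{enumerate}
\item[(a)] $\|Y\|_{L^2}\le2\e$;
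\item[(b)] $\int_\T e^{aY/\e}\le4e/\cos a$ for $0<a<\pi/2$;
\item[(c)] $\int_\T e^{4h(t,\cdot)}\le4$ for $|t|\le c_1/\e$, where $c_1\in(0,1)$ is absolute.
\end{enumerate}
Moreover, $\|Y\|_{L^2}\le2/r$ as soon as $h\ge0$ is continuous and subharmonic for $|t|\le r$, vanishes on the imaginary diameter, and satisfies (\ref{adm}) for $|t|=r$.
\end{Lemma}

\begin{proof}
We start with the last claim, which implies (a). Comparing $h$ with its harmonic majorant in the right half-disc gives
$$Y(z)\le\frac2{\pi r}\int_{-\pi/2}^{\pi/2}h(re^{i\phi},z)\cos\phi\,d\phi .$$
The function $y\mapsto\cosh\sqrt y$ is convex. By (\ref{adm}) and Jensen's inequality, $\cosh\|h(re^{i\phi},\cdot)\|_{L^2}\le1/|\sin\phi|$, that is, $\|h(re^{i\phi},\cdot)\|_{L^2}\le\log\cot(|\phi|/2)$. Minkowski's inequality and an integration by parts yield
$$\|Y\|_{L^2}\le\frac4{\pi r}\int_0^{\pi/2}\cos\phi\,\log\cot\frac\phi2\,d\phi=\frac2r .$$

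Next, for a probability measure $m$ on $\C\setminus\R$, H\"older's inequality and (\ref{adm}) give
\begin{equation}\label{holder}
\int_\T\exp\Big(\int h(t,\cdot)\,dm(t)\Big)\le\exp\int\log\frac{2|t|}{|\Im t|}\,dm(t).
\end{equation}
If $m$ is uniform on the circle $|t|=1/(2\e)$, the right side is $4$. Harmonic majorization in the two half-discs gives $h(t,z)\le C\e|t|\int h(\cdot,z)\,dm$ for $|t|\le1/(4\e)$, and (c) follows.

For (b), put $t=\e^{-1}\sin\tau$, with $\tau=x+iy$ and $0\le x\le a$. Then
\begin{equation}\label{strip}
\frac{|t|}{|\Im t|}=\frac1{\cos x}\Big(1+\frac{\sin^2x}{\sinh^2y}\Big)^{1/2}.
\end{equation}
We majorize $h$ in the rectangle $0<x<a$, $|y|<L$, and take the normal derivative at $\tau=0$. By (\ref{adm}) and (\ref{strip}), the contribution of the horizontal sides tends to $0$ in $L^1(\T)$ as $L\to\infty$. On the side $x=a$, the Poisson kernel is at most that of the strip. We obtain, almost everywhere,
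$$\frac{aY(z)}\e\le\int_\R h\big(\e^{-1}\sin(a+2ia\xi/\pi),z\big)\frac{d\xi}{2\cosh^2\xi}.$$
At these points, (\ref{strip}) is at most $(1+\pi^2/(4\xi^2))^{1/2}/\cos a\le2\coth|\xi|/\cos a$. Since $\int_\R\log\coth|\xi|\,\frac{d\xi}{2\cosh^2\xi}=1$, (b) follows from (\ref{holder}).
\end{proof}

\section{Proof of Theorem \ref{Stab}}

\subsection{Continuation of a Wronskian}
The hypothesis enters only through the following lemma.

\begin{Lemma}\label{wr}
If $u$ and $v$ have the same spectral data above $\e$, then
$$W(t)=\frac{b_uw_v-w_ub_v}{J_v(t^2)}$$
extends to a holomorphic function on $\Omega_\e$ with values in $L^1(\T)$.
\end{Lemma}

\begin{proof}
We work with $\lambda=t^{-2}$ and write $\mathcal C[m](\lambda)=\int\frac{dm(y)}{\lambda-y}$. Say that a function $\Phi$ has jump $m$ if, near each point of $(\e^2,\infty)$, it differs by a holomorphic function from the transform $\mathcal C$ of the restriction of $m$ to a neighbourhood of this point. The jump is unique. Multiplying $\Phi$ by a holomorphic function multiplies the jump by the same function.

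Let $\nu=\nu_u=(E_u(\cdot)u|u)$ and $J=J_u(1/\lambda)=1+\mathcal C[\nu]$. In $L^2(\nu)$, consider the selfadjoint operator $B\alpha=y\alpha-\int\alpha\,d\nu$. The function $1$ is cyclic for $B$, and we call $\tilde\nu$ its spectral measure. We claim the following: {\sl if $\Phi_1,\Phi_2$ have jumps $\alpha_1\nu,\alpha_2\nu$ with $\alpha_i\in L^2_{\rm loc}(\nu)$, then $\Phi_i/J$ has a jump $\tilde\alpha_i\tilde\nu$ with $\tilde\alpha_i\in L^2_{\rm loc}(\tilde\nu)$, and $\Phi_1\Phi_2/J$ has jump}
\begin{equation}\label{jump}
\alpha_1\alpha_2\,\nu-\tilde\alpha_1\tilde\alpha_2\,\tilde\nu .
\end{equation}
Suppose first that $\Phi_i=\mathcal C[\alpha_i\nu]$ with $\alpha_i\in L^2(\nu)$, and write $\alpha_i=\tilde\alpha_i(B)1$. The resolvent of the rank one perturbation $B$ is given by
$$(\lambda-B)^{-1}\alpha=\frac{\alpha-\mathcal C[\alpha\nu]/J}{\lambda-y}.$$
We integrate this against $\nu$ and $\alpha_2\nu$. As $B$ commutes with complex conjugation, we get
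$$\mathcal C[\tilde\nu]=1-\frac1J,\qquad\mathcal C[\tilde\alpha_i\tilde\nu]=\frac{\Phi_i}J,\qquad\mathcal C[\tilde\alpha_1\tilde\alpha_2\tilde\nu]=\mathcal C[\alpha_1\alpha_2\nu]-\frac{\Phi_1\Phi_2}J .$$
This proves the claim in this case. Locally, the general case is obtained by adding holomorphic functions $\phi_i$ to $\Phi_i$. Expanding the product shows that the claim persists with $\tilde\alpha_i-\phi_i$ in place of $\tilde\alpha_i$.

Fix $z\in\D$ and let $q=J_u/J_v$, so that $\nu_u=q\nu_v$ on $(\e^2,\infty)$ by (i). Consider the pairs $(tb_u,w_u)$ and $(qtb_v,qw_v)$, evaluated at $z$. By (\ref{Hside}), their jumps have densities in $L^2_{\rm loc}(\nu)$. Indeed, for $k\in L^2_+$, the measures $(E_f(\cdot)f|k)$ and $(E_f(\cdot)H_ff|k)=(E_f(\cdot)H_fk|f)$ have densities in $L^2(\nu_f)$. By (ii), both pairs of densities are proportional to $(\Psi,\sqrt y)$. After division by $J$, by (\ref{Kside}) and (ii), both pairs of densities are proportional to $(1,\sqrt y\,\tilde\Psi)$. Therefore (\ref{jump}) shows that
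$$tW=\frac{tb_u\cdot qw_v-w_u\cdot qtb_v}{J}$$
has jump zero. Since $W$ is holomorphic near $t=0$, the function $t\mapsto W(t)(z)$ extends to $\Omega_\e$.

Finally, $\|W(t)\|_{L^1}\le|q|^{1/2}|t|/|\Im t|$ by (\ref{basic}). For $r<1/\e$, the function $(r^2-t^2)W(t)$ is thus bounded in the Hardy space $L^1_+$ on the circle $|t|=r$. Its Cauchy integral is holomorphic with values in $L^1_+$, and agrees with it at every $z\in\D$. This gives the required extension.
\end{proof}

\subsection{The two estimates}
By expanding $W$ in power series on countably many discs, we may assume that $W(\cdot)(z)$ is holomorphic on $\Omega_\e$ for almost every $z\in\T$. For $t\notin\R$, the matrix $R=M_uM_v^{-1}$ has off-diagonal entries $W,W^\sharp$ and determinant $J_u/J_v$. Hence
$$X:=\frac12{\rm Tr}(\Sigma R\Sigma R^{-1})=1+2\,\frac{J_v(t^2)}{J_u(t^2)}\,WW^\sharp$$
extends holomorphically to $\Omega_\e$. Put
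$$h=\frac12\log\max_\pm\big|X\pm\sqrt{X^2-1}\big| .$$
Thus $2h$ is the Green function of $\C\setminus[-1,1]$ composed with $X$, so $h$ is continuous, nonnegative and subharmonic. For $t\notin\R$, $e^{2h}$ is the spectral radius of $\Sigma R\Sigma R^{-1}$, whence
$$2h\le\ell(R)\le\ell(M_u)+\ell(M_v).$$
By Lemma \ref{res} and the convexity of $\cosh$, $h$ is $\e$-admissible. Near $t=0$ we have $W=t(u-v)+O(t^3)$ and $X=1+2t^2|u-v|^2+O(t^4)$. Therefore $Y=|u-v|$, and Lemma \ref{sub} gives both estimates.

\subsection{Optimality}
If $\|H_u\|\le\e$, then $u$ and $v=-u$ have the same spectral data above $\e$. The choice $u=\e$ gives $\|u-v\|_{L^2}=2\e$. The choice
$$u=\e\,\Pi({\rm sign}\Im z)=\frac{\e}{i\pi}\log\frac{1+z}{1-z}$$
gives $\exp(\pi|u-v|/(2\e))\ge|1+z|/|1-z|$, which is not integrable.\qed

\section{Proof of Theorem \ref{Exp}}

\subsection{An interpolation problem}
Let $s_1,\dots,s_N$ be distinct positive numbers, in any order, let $\gamma_k\in\T$, and define $\beta_k$ by (\ref{rec}). Set
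$$\Lambda(\beta)=\begin{pmatrix}0&\beta\\ \overline\beta&0\end{pmatrix},\qquad G_k(t)=I+ts_k\Lambda(\beta_k),\qquad P_N=G_N\cdots G_1 .$$
We let an invertible matrix $M$ act on $\gamma$ through the line spanned by the column $(\gamma,-1)^T$, and denote the result by $M[\gamma]$. Then $G_k(1/s)[\gamma]=T_k^s(\gamma)$, and this map preserves $\T$ for $s>0$, $s\ne s_k$.

\begin{Lemma}\label{int}
$P_N$ is the only matrix polynomial $P$ of degree at most $N$ such that $P(0)=I$ and $P(\pm1/s_k)(\pm\gamma_k,-1)^T=0$ for all $k\le N$. In particular, $\sum_{k\le N}s_k\beta_k$ does not depend on the order of the pairs $(s_k,\gamma_k)$.
\end{Lemma}

\begin{proof}
We have $P_{k-1}(1/s_k)[\gamma_k]=\beta_k$, and $G_k(1/s_k)$ annihilates $(\beta_k,-1)^T$. Together with $P_N(-t)=\Sigma P_N(t)\Sigma$, this shows that $P_N$ is a solution. Let $P$ be another one. The polynomial $\det P_N=\prod(1-t^2s_k^2)$ has $2N$ simple zeros. At each of them, the range of the adjugate matrix ${\rm adj}\,P_N$ is the line $\ker P_N\subset\ker P$. As $P\,{\rm adj}\,P_N$ has degree at most $2N$, it is a constant matrix times $\det P_N$, so $P=P_N$. The last claim follows from $P_N'(0)=\Lambda(\sum s_k\beta_k)$.
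\end{proof}

\subsection{The expansion}
Now let $\zeta\in\Xi$, take $\gamma_k$ as in (\ref{gamma}), and put $\Delta(t)=\prod_{k\le N,\ k\ \rm odd}(1-t^2s_k^2)$. We claim that
\begin{equation}\label{PM}
P_N=\Delta M_{u_N}.
\end{equation}
The right side is a polynomial equal to $I$ at $0$. As $t\to\infty$, $b=O(1/t)$ and $w$ tends to the projection of $1$ onto $\ker H_{u_N}$. The squared norm of this projection is $J(\infty)$, which vanishes for odd $N$ by (\ref{J}). So the degree is at most $N$. At $t=1/s_k$ we have $\Delta b=\gamma_k\Delta w$, as one sees by comparing residues in (\ref{Hside}) if $k$ is odd, and in (\ref{Kside}) if $k$ is even. The condition on the second row follows since $|\gamma_k|=1$, and the conditions at $-1/s_k$ follow by parity. Lemma \ref{int} gives (\ref{PM}).

Differentiating (\ref{PM}) at $t=0$ yields $u_N=\sum_{n\le N}s_n\beta_n$ on $\T$. Thus $\beta_n=(u_n-u_{n-1})/s_n$ is holomorphic near $\overline\D$ and unimodular on $\T$, so it is a finite Blaschke product. Letting $s$ decrease from $s_n$ to $0$ deforms $T_k^s(\gamma)$ into $\beta_k^2/\gamma$. By induction, the winding number of $\beta_n$ is
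$$2\big((n-2)-(n-3)+\cdots\big)+(-1)^{n-1}\deg\gamma_n=n-1 .$$
Since $u$ and $u_N$ have the same spectral data above $s_{N+1}$, Theorem \ref{Stab} completes the proof of (\ref{series}).

We record a consequence of (\ref{PM}). For $n<m$ let
\begin{equation}\label{hnm}
R_{n,m}=G_m\cdots G_{n+1}=P_mP_n^{-1},\qquad h_{n,m}=\tfrac12\ell(R_{n,m}).
\end{equation}
Since $2h_{n,m}\le\ell(M_{u_m})+\ell(M_{u_n})$, the function $h_{n,m}$ is $s_{n+1}$-admissible. Since $R_{n,m}=I+t\Lambda(u_m-u_n)+O(t^2)$, it has $Y=|u_m-u_n|$.

\subsection{The ball of radius $\e$}
Let $P$ be the polynomial attached to the $2N$ pairs in the statement. The polynomial $(\e t)^{2N}P(1/(\e^2t))\Sigma$ satisfies the same vanishing conditions, and its value $V$ at $0$ is unitary. By Lemma \ref{int}, it equals $VP(t)$. Hence $(\e t)^{2N}P(\overline t)\Sigma=VP(t)$ for $|t|=1/\e$. On the other hand, $G_k(t)G_k(-t)=(1-t^2s_k^2)I$ gives
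$$P(t)\,\Sigma P(\overline t)^*\Sigma=\det P(t)\,I .$$
So on this circle the positive matrix $P(t)P(t)^*$ is a multiple of a unitary matrix. It is therefore scalar, and $\ell(P(t))=0$.

For $m>N$, the matrices $P_m$ and $P$ have the common right factor $P_N$, so $P_mP^{-1}$ is holomorphic and invertible for $|t|\le1/\e$. The function $h=\ell(P_mP^{-1})$ vanishes on the imaginary axis, where each $G_k$ is a multiple of a unitary matrix. It equals $\ell(M_{u_m})$ for $|t|=1/\e$, and $Y=2|u_m-u_{N,\e}|$. The last claim of Lemma \ref{sub} gives $\|u_m-u_{N,\e}\|_{L^2}\le\e$, and we let $m\to\infty$.

Finally, take $\zeta_{N+1}=\pm(\e-\e^2)$ and $\sum_{n>N+1}s_n\le\e^2$. Since $T_k^s(\gamma)=\beta_k^2/\gamma+O(s)$, the two functions $\beta_{N+1}$ are opposite up to $O(\e)$. The two symbols are thus at distance $2\e+O(\e^2)$.\qed

\section{Proof of the estimates in Theorem \ref{Mod}}

\subsection{The rate in $BMO$}
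Let $k_a=(1-|a|^2)^{1/2}(1-\overline az)^{-1}$ for $a\in\D$. By Bonsall's theorem \cite{B}, $\|H_f\|\le C\sup_a\|H_fk_a\|_{L^2}$. We first prove that, for $n\le m$,
\begin{equation}\label{small}
\|H_{u_m-u_n}k_a\|_{L^2}\le Cs_{n+1}\big(1+D_n(1-|a|)^{1/4}\big).
\end{equation}
For odd $k\le m$, let $e_{k,m}$ be the upper left entry of
$$Q_{k,m}=P_m(1/s_k)\prod_{l\le m,\ l\ne k}|1-s_l^2/s_k^2|^{-1/2}.$$
By (\ref{PM}), $e_{k,m}$ is a real multiple of the projection of $1$ onto $\ker(H_{u_m}^2-s_k^2)$. The squared norm of this projection is the value of $(1-xs_k^2)J_{u_m}(x)$ at $x=s_k^{-2}$, and (\ref{J}) then gives $\|e_{k,m}\|_{L^2}=1$. Consequently
\begin{equation}\label{schmidt}
H_{u_m}f=\sum_{k\le m,\ k\ \rm odd}\zeta_k\,(e_{k,m}|f)\,e_{k,m}.
\end{equation}
The terms with $s_k\le s_{n+1}/c_1$ form an operator of norm at most $s_{n+1}/c_1$, both for $u_m$ and for $u_n$.

Consider now an odd $k$ with $s_k>s_{n+1}/c_1$, so that $k\le n$. Let $\hat R=R_{n,m}/\sqrt{\det R_{n,m}}$, with $\hat R(0)=I$. As $\|\hat R\|=e^{h_{n,m}}$, Lemma \ref{sub}(c) and the Schwarz lemma give
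$$\|\hat R(t)-I\|_{L^4}\le Cs_{n+1}|t|,\qquad|t|\le c_1/s_{n+1}.$$
Moreover, $Q_{k,m}=\hat R(1/s_k)Q_{k,n}$, and $\|Q_{k,n}\|\le2\sqrt{p_{k,n}}$ on $\T$ because $\|G_l(1/s_k)\|=1+s_l/s_k$. Hence
$$\|e_{k,n}\|_{L^\infty}\le2\sqrt{p_{k,n}},\qquad\|e_{k,m}-e_{k,n}\|_{L^4}\le C\frac{s_{n+1}}{s_k}\sqrt{p_{k,n}}.$$
Since $\|k_a\|_{L^{4/3}}\le C(1-|a|)^{1/4}$, the $k$-th terms of (\ref{schmidt}) for $u_m$ and $u_n$, with $f=k_a$, differ in $L^2$ by at most $Cs_{n+1}p_{k,n}(1-|a|)^{1/4}$. Summing over $k$ proves (\ref{small}).

Let $n\le N<m$ and $f=u_m-u_N$. If $1-|a|\le(2+D_n)^{-4}$, two applications of (\ref{small}) give $\|H_fk_a\|_{L^2}\le Cs_{n+1}$. Otherwise $|k_a|^2\le2(2+D_n)^4$, while $\int_\T e^{|f|/s_{N+1}}\le C$ by Theorem \ref{Stab}. Splitting the integral at the level $|f|=8s_{N+1}\log(2+D_n)$, we get
$$\|H_fk_a\|_{L^2}^2\le\int_\T|f|^2|k_a|^2\le Cs_{N+1}^2\log^2(2+D_n).$$
So $\|u_m-u_N\|_{BMO}\le C\omega_N$, and (1) follows as $m\to\infty$.

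\subsection{Perturbation of the data in $BMO$}
We regard $U=\sum_{k\le n}s_k\beta_k$ and $\beta_n$ as functions of the $s_k$ and of the angles $\theta_k=\arg\gamma_k$.

\begin{Lemma}\label{der}
For $k\le n$,
$$|\partial_{\theta_k}U|\le s_kp_{k,n},\qquad|\partial_{s_k}U|\le2np_{k,n},\qquad|\partial_{\theta_k}\beta_n|\le2p_{k,n}.$$
\end{Lemma}

\begin{proof}
We have
\begin{equation}\label{dT}
\partial_\gamma T_l^s=\frac{s^2-s_l^2}{(s-s_l\overline{\beta_l}\gamma)^2},\qquad\partial_sT_l^s=\frac{\gamma-T_l^s(\gamma)}{s-s_l\overline{\beta_l}\gamma}.
\end{equation}
So $|\partial_\gamma T_l^s|$ and $\frac12|s\,\partial_sT^s_l|$ are at most $(s+s_l)/|s-s_l|$. By Lemma \ref{int} we may put the $k$-th pair last, and the first two bounds follow from the chain rule. So does the third for $k=n$.

Being a difference of two sums $U$ divided by $s_n$, the function $\beta_n$ is symmetric in the first $n-1$ pairs. For $k<n$ we may thus assume $k=n-1$. The map $T_k^s$ commutes with simultaneous rotations of $\gamma$ and $\beta_k$, so its derivative with respect to $\arg\beta_k$ is at most $1+|\partial_\gamma T_k^s|$ in modulus. Therefore $|\partial_{\theta_k}\beta_n|\le2\frac{s_k+s_n}{|s_k-s_n|}\,p_{k,n-1}=2p_{k,n}$.
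\end{proof}

Assume $\delta\le s_{N+1}/(4D_N^2)$. Join $\zeta_k$ to $\zeta_k'$, $k\le N$, by moving the modulus and the argument linearly. The argument moves by at most $2\delta/s_k$. Since $D_N\ge N$ and $|s_k-s_l|\ge2s_{N+1}/D_N\ge8N\delta$, each $p_{k,n}$ with $n\le N$ grows along this path by a factor at most $(\frac{4N+1}{4N-1})^N\le2$. Lemma \ref{der} gives
$$\|u_N-v_N\|_{L^\infty}\le C\delta ND_N\le Cs_{N+1}\le C\omega_N .$$
Also $\omega_N(\zeta')\le C\omega_N(\zeta)$. Applying (1) to $u$ and to $v$, we obtain (2).

\subsection{Perturbation of the data in $L^1$}
Let $(A,B)$ be the first row of $P_n$. We vary only $\zeta_k$, denote this variation by a dot, and put $t_k=1/s_k$. The polynomial $\dot BA-\dot AB$ is odd, has degree at most $2n-1$, and vanishes at $\pm1/s_l$ for $l\ne k$. Hence
$$\frac{\dot BA-\dot AB}{\det P_n}=\frac{t\,\dot u_n}{1-t^2s_k^2}.$$
Differentiating $B(t_k)=\gamma_kA(t_k)$ shows that, at $t_k$, the numerator on the left equals $i\dot\theta_kAB-\dot t_k(B'A-A'B)$. By (\ref{PM}),
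$$\dot u_n=-2s_k^2\,\mathop{\rm Res}_{t=t_k}\Big(i\dot\theta_k\frac{wb}J-\dot t_k\Phi\Big),\qquad\Phi=\frac{b'w-w'b}J,$$
where the poles are simple.

By (\ref{basic}), $\|wb/J\|_{L^1}\le|t|/(2|\Im t|)$, so the residue of $wb/J$ has norm at most $t_k/2$. Next, $\Phi$ is the Wronskian of the pair $(w,b)/\sqrt J$. By (\ref{basic}) and the Cauchy estimates, $\|\Phi\|_{L^1}\le C|t|/|\Im t|^2$. The disc $|t-t_k|\le r:=t_kg_k/(4s_k)$ contains no other pole. The maximum principle for
$$(t-t_k)\big(1-(t-t_k)^2/r^2\big)^2\,\Phi(t)$$
bounds the residue of $\Phi$ by $Ct_k/r$. Altogether,
\begin{equation}\label{L1}
\|\dot u_n\|_{L^1}\le s_k|\dot\theta_k|+C\frac{s_k}{g_k}|\dot s_k| .
\end{equation}

Let $n\le N$ be maximal such that $\delta\le g_k/4$ for all $k\le n$. We integrate (\ref{L1}) along the path used above, on which the gaps stay above $g_k/2$. This gives $\|u_n-v_n\|_{L^1}\le C\delta\sum_{k\le n}s_k/g_k$. By (\ref{series}),
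$$\|u-u_n\|_{L^1}+\|v-v_n\|_{L^1}\le4s_{n+1}+2\delta .$$
Finally $g_1\le s_1$, and $s_{n+1}\le4\delta s_{n+1}/g_{n+1}$ if $n<N$. This proves (3).\qed

\section{Proof of the first part of Theorem \ref{AE}}

The point is that the exponential estimate improves when the singular values lie in a short interval.

\begin{Lemma}\label{win}
Let $0<r\le\frac12$ and assume that $s_{n+1},\dots,s_m\in[(1-r)x,x]$. There is a function $Z\ge0$ on $\T$ such that
$$|u_m-u_n|\le\frac{CxZ}{\log(1/r)},\qquad\int_\T e^Z\le\frac4r .$$
\end{Lemma}

\begin{proof}
In the variable $\xi=(1-xt)/(1+xt)$, the function $h_{n,m}$ of (\ref{hnm}) is continuous and subharmonic on the annulus $r\le|\xi|\le1$, and vanishes for $|\xi|=1$. Let $Z$ be its mean on $|\xi|=r$. All its Fourier coefficients on that circle are bounded by $Z$. So the normal derivative at $\xi=1$ of its harmonic majorant is at most
$$Z\Big(\frac1{\log(1/r)}+\sum_{k\ge1}\frac{4kr^k}{1-r^{2k}}\Big)\le\frac{CZ}{\log(1/r)}.$$
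This is the first bound. For $\xi=re^{i\phi}$ we have $|t|/|\Im t|=|1-\xi^2|/(2|\Im\xi|)\le1/(r|\sin\phi|)$, and (\ref{holder}) gives the second.
\end{proof}

Write $S(x)=\sum_{s_k>x}s_k\beta_k$. Fix $\e>0$, and assume that $(\e/2,\e]$ contains $n\ge1$ of the $s_k$. We claim that
\begin{equation}\label{max}
\max_{\e/2<s_k\le\e}|u_k-S(\e)|\le C\e\big(\log\log(n+3)+Z_\e\big),\qquad\|Z_\e\|_{L^1}\le C .
\end{equation}
We use a chaining argument. Let $r_j=2^{-2^j}$, and let $j_0\ge0$ be minimal with $r_{j_0}^{-2}\ge n$. Consider the nested grids $\mathcal G_0=\{\e\}$ and $\mathcal G_j=\{\e(1-lr_j/2):0\le l<1/r_j\}$, $j\ge1$. Given $k$, let $x_j$ be the smallest point of $\mathcal G_j$ with $x_j\ge s_k$. Then $s_k\ge(1-r_j)x_j$, and
$$u_k-S(\e)=\sum_{j<j_0}\big(S(x_{j+1})-S(x_j)\big)+\big(u_k-S(x_{j_0})\big).$$
Lemma \ref{win} applies with $r=r_j$ to the term of index $j\le j_0$. As $k$ varies, this term runs through at most $r_j^{-2}$ functions, since for $j<j_0$ it is determined by $x_{j+1}$. The maximum $Z_j$ of the corresponding functions $Z$ thus satisfies $\int_\T e^{Z_j}\le4r_j^{-3}$. As $Z_j\le4\log(1/r_j)+r_j^4e^{Z_j}$, we get (\ref{max}) with $Z_\e=\sum_jr_j^4e^{Z_j}$.

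Now take $\e=2^{-i}$, $i\to\infty$. By (\ref{series}) and (\ref{max}), the $L^1$ norms of $u-S(\e)$ and of $\e Z_\e$ are summable in $i$, so these functions tend to $0$ almost everywhere. If $k$ is the last index with $s_k>\e/2$, then $\e\log\log(n+3)\le2s_k\log\log(k+3)$, which tends to $0$ by assumption. Hence $u_N\to u$ almost everywhere.\qed

\section{Appendix 1: the example in Theorem \ref{Mod}}

Since $D_2=2(1+r)/(1-r)$, we have $\omega_2\le C\min(1,\e\log\frac1{1-r})$. In view of (1), it remains to bound $\|u-u_2\|_{BMO}$ from below. Let $m=\max(1,\lfloor c\min(1/\e,\log\frac1{1-r})\rfloor)$, and take
$$\zeta_1=1,\qquad\zeta_2=r,\qquad\zeta_k=\e\Big(1-\frac{k-3}{2m}\Big),\quad3\le k\le n:=m+2 .$$
We show that $f=u_n-u_2$ satisfies $\|f\|_{BMO}\ge cm\e$. By (\ref{series}), it then suffices to complete $\zeta$ by a tail with a very small sum.

We have $p_{1,n},p_{2,n}\le2e^{8m\e}/(1-r)$. For $k\ge3$,
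$$p_{k,n}\le5\prod_{3\le l\le n,\ l\ne k}\frac{4m}{|k-l|}\le5(8e)^m .$$
If $c$ is small, it follows that $D_n\le C/(1-r)$, and Lemma \ref{der} gives $|\beta_k'|\le L:=C/(1-r)$ on $\T$ for $k\le n$. On $\T$, $|\beta_k'|$ is the sum of the $|b'|$ over the Blaschke factors $b$ of $\beta_k$, and $|b''|\le\|b'\|_{L^\infty}|b'|$. Hence $|\beta_k''|\le2L^2$, and $|f''|\le Cm\e/(1-r)^2$ on $\overline\D$.

At $z=1$, all the $\gamma_k$ and $\beta_k$ equal $1$, whatever the order of the pairs. Putting each pair last in turn and using (\ref{dT}), we find $u_n'(1)=\sum_{k\ \rm even}s_kp_{k,n}$. Therefore
$$f'(1)\ge r(p_{2,n}-p_{2,2})\ge p_{2,2}\sum_{k=3}^n2s_k\ge\frac{m\e}{1-r}.$$
At $a=1-c'(1-r)$, with $c'$ a small absolute constant, we get $|f'(a)|\ge m\e/(2(1-r))$. Since $(1-a^2)|f'(a)|=|(K_fk_a|k_a)|\le\|H_f\|$, the proof is complete.\qed

\section{Appendix 2: an everywhere divergent expansion}

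We use nested clusters of singular values. A complete cluster has almost no effect, but its partial sums are large.

Write $s_k=\eta e^{-x_k}$ and $t=e^x/\eta$, so that $G_k$ becomes $G_k(x)=I+e^{x-x_k}\Lambda(\beta_k)$. An {\sl $L$-frame} on an interval is a $C^1$ matrix function $M$ whose action preserves $\T$ and which satisfies $\|M\|,\|M^{-1}\|,\|M'\|\le L$. For $\gamma,\gamma'\in\T$ one then has
\begin{equation}\label{frame}
L^{-2}|\gamma-\gamma'|\le|M[\gamma]-M[\gamma']|\le L^2|\gamma-\gamma'|,\qquad|\partial_xM[\gamma]|\le2L^2 .
\end{equation}
A {\sl list} consists of points $x_1<\dots<x_n$ in $[0,\frac12]$, with $n$ even, and of numbers $a_1,\dots,a_n\in\T$. Given a frame $M$ on $[x_1,x_n]$ and $\xi\in\T$, we put $\gamma_k=a_k$ for odd $k$, $\gamma_k=a_k\xi$ for even $k$, and
$$\beta_k=(G_{k-1}\cdots G_1M)(x_k)[\gamma_k].$$

\begin{Lemma}\label{list}
There is $L_0$ with the following property. Let $m\ge0$ and $L\ge L_0$ be integers, $x_1\in[0,\frac12-L^{-20}]$ and $a_1\in\T$. Then there is a list starting with $(x_1,a_1)$, with $n\le L^{100^m}$ and $x_n=x_1+L^{-20}$, such that for every $L$-frame and every $\xi\in\T$ with $\Re\xi\le0$:
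\begin{enumerate}
\item[(a)] $|\sum_{k\le n}e^{-x_k}\beta_k|\le L^{-4}$;
\item[(b)] on $[x_1+L^{-6},1]$, the product $G_n\cdots G_1$ is a nonvanishing scalar function times $I+S$, where $\|S\|+\|S'\|\le L^{-4}$;
\item[(c)] $\Re\sum_{2\le k\le l}e^{-x_k}\beta_k\ge m/2$ for some $l\in\{1,\dots,n\}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We argue by induction on $m$, and all implied constants are absolute. Put $r=L^{-20}$ and $L_1=L^{22}$. The list begins with $(x_1,a_1)$ and ends with $(x_1+r,a_1)$. For $m=0$ there is nothing else, and (c) holds with $l=1$. For $m\ge1$ we insert $L_1^3$ sublists, given by the lemma for $m-1$ and $L_1$, with starting data
$$y_j=x_1+\frac r2+jL_1^{-6},\qquad a^{(j)}=e^{2\pi ij/L_1^3},\qquad1\le j\le L_1^3 .$$
They occupy disjoint subintervals of $[x_1+r/2,x_1+3r/4]$. The total length is at most $2+L^{66+22\cdot100^{m-1}}\le L^{100^m}$.

On $[x_1+r/2,x_1+r]$ we have $\|G_1^{-1}\|\le2/r$, so $G_1M$ is a $2L^{21}$-frame there. Each sublist starts at an even index. Hence the $j$-th sublist is processed with the parameter $\overline\xi$ and the frame
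$$M_j=(I+S_{j-1})\cdots(I+S_1)\,G_1M\,{\rm diag}(\xi,1).$$
By induction on $j$, (b) shows that the product of the factors $I+S_i$ is $I+O(1/L_1)$ in $C^1$. So $M_j$ is an $L_1$-frame, and (a), (b), (c) hold for every sublist.

By (\ref{frame}), the first $\beta$ of the $j$-th sublist is
$$M_j(y_j)[a^{(j)}]=(G_1M)(y_1)[a^{(j)}\xi]+O(1/L_1),$$
and these points are $O(1/L_1)$-dense in $\T$. Choose $j$ for which this point is $1+O(1/L_1)$. In the sum in (c), the earlier sublists contribute $O(1/L_1)$ by (a). The first term of the $j$-th sublist contributes at least $e^{-1/2}-O(1/L_1)$, and a suitable number of its next terms contribute at least $(m-1)/2$. Since $e^{-1/2}>1/2$, this proves (c).

We turn to the last term, for any $m\ge0$. Let $\gamma=M(x_n)[a_1\xi]$. As $\beta_1=M(x_1)[a_1]$ and $|\xi-1|\ge\sqrt2$, (\ref{frame}) gives $|\gamma-\beta_1|\ge L^{-2}$. Therefore
$$G_1(x_n)[\gamma]+\beta_1=\frac{(1-e^r)(\gamma+\beta_1)}{1-e^r\overline{\beta_1}\gamma}=O(L^{-18}).$$
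On $[x_n,1]$, the product of all the sublists is $I+O(1/L_1)$ in $C^1$, up to a scalar factor. Hence $\beta_n=-\beta_1+O(L^{-18})$. Together with (a) for the sublists, this gives (a). It also shows that, up to the same scalar factor,
$$G_n\cdots G_1=(1-e^{2(x-x_1)})I+O(L^{-18})\quad\text{in }C^1([x_n,1]).$$
For $x\ge x_1+L^{-6}$, division by $1-e^{2(x-x_1)}$ leaves an error $O(L^{-6})$ in $C^1$. This proves (b).
\end{proof}

We can now prove the second part of Theorem \ref{AE}. Let $0<\kappa<\limsup\eta_n\log\log n$. Suppose that $\zeta_1,\dots,\zeta_N$ have been chosen, with $N$ even. Take a large $n$ such that $\eta:=\eta_n<s_N/2$ and $\eta\log\log n\ge\kappa$. Each factor of $P_N(e^x/\eta)$ is proportional to $\Lambda(\beta_k)+(\eta e^{-x}/s_k)I$. So, for all $z\in\T$, $P_N(e^x/\eta)$ is proportional to an $L$-frame on $[0,1]$, where $L\ge L_0$ depends only on $N$.

Let $m$ be maximal with $N+L^{100^m}\le n$. If $n$ is large enough, then $m\ge\frac15\log\log n$. Take the list of Lemma \ref{list} with $x_1=0$, choose a sign, and append the terms
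$$\zeta_{N+k}=\eta e^{-x_k}a_k\quad(k\text{ odd}),\qquad\zeta_{N+k}=\pm\eta e^{-x_k}\overline{a_k}\quad(k\text{ even}).$$
Their indices are at most $n$, so $|\zeta_{N+k}|\le\eta_{N+k}$. By (\ref{gamma}), they correspond to $\xi=\pm\overline z$. Hence, for every $z\in\T$ with $\pm\Re z\le0$, there is an index $l$ in the list such that
$$|u_{N+l}(z)-u_{N+1}(z)|\ge\frac{\eta m}2\ge\frac\kappa{10}.$$
We repeat this step indefinitely, alternating the sign. The resulting sequence belongs to $\Xi$, and $(u_N(z))$ is not a Cauchy sequence at any $z\in\T$.\qed

\end{document}
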